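\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\FK}{\operatorname{FK}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sm}{\setminus}
\newcommand{\La}{\Lambda}
\newcommand{\G}{\Gamma}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Conditional Intensity and Sharp Stochastic Domination\\
for Determinantal and FKG Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A determinantal measure, or more generally a Rayleigh measure, is shown
to dominate a product measure as soon as its inclusion probabilities do.
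No symmetry is required. It follows that the Fuglede--Kadison bounds
conjectured by Lyons hold on every countable group, and that they are
optimal for all kernels if and only if the group is amenable. We also
identify all Poisson processes that dominate a continuous determinantal
process. A parallel criterion holds for downward FKG measures. It implies
that the contact process with a large infection rate dominates a
high-density product measure, uniformly over all infinite connected locally
finite graphs. This answers a question of Liggett and Steif.
\end{abstract}

\section{Introduction}

This paper determines which independent random sets lie below or above a
determinantal process in the stochastic order. There is an obvious
necessary condition. If a random set $X$ dominates a Bernoulli set of
density $p$, then every finite set $F$ is contained in $X$ with
probability at least $p^{|F|}$. We show that for determinantal processes
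this condition is also sufficient.

Two methods of comparison have been available for these processes.
Georgii and Yoo \cite{GY} proved that the conditional intensity of a
determinantal point process decreases with the surrounding configuration.
It is therefore bounded by its value at an extreme configuration, and
this gives domination by a Poisson process. Lyons and Steif \cite{LyS}
treated translation invariant kernels on $\Z^d$, where it suffices to
condition on a lexicographic past. They found that the optimal Bernoulli
bounds are given by geometric means of the symbol. Lyons
\cite[Conjecture 5.7]{L14} conjectured that this result, including
optimality, extends to nonabelian groups, with the Fuglede--Kadison
determinant in place of the geometric mean. For amenable groups the
relevant Szeg\H o theorem is due to Li and Thom \cite{LT}.

The theory for positively dependent fields is similar. Liggett and Steif
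\cite{LiS} characterized domination of a product measure by void
probabilities in two symmetric situations: for translation invariant
downward FKG measures on $\Z^d$, and for finite exchangeable FKG measures.
They deduced that the upper invariant measure of the contact process on
$\Z^d$ dominates high-density product measures when the infection rate is
large, and asked whether this holds on all infinite graphs of bounded
degree. Ray and Spinka \cite{RS} obtained domination on nonamenable graphs
for the Ising model at very low temperature and for the infinite clusters
of very dense percolation.

Two questions thus arise:
\begin{itemize}
\item[--] Are the Fuglede--Kadison bounds valid on every group, and are
they sharp?
\item[--] What decides the comparison with a product measure when there
is neither symmetry nor a natural past?
\end{itemize}
We answer the second question for Rayleigh measures and for downward FKG
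measures on any countable set (Theorem~\ref{thm:main}). As in \cite{GY},
the starting point is that the conditional intensity takes its extreme
value at an extreme configuration. We use this value to resample a single
site with some probability. The resampling moves the measure monotonically
in the stochastic order, yet it leaves the probability of the extreme
configuration unchanged. It can be continued until the necessary condition
becomes an equality on a proper subset, and then the problem splits into
two smaller ones.

The criterion settles Lyons' conjecture (Theorem~\ref{thm:group}). The
conjectured bounds hold on all countable groups, sofic or not, while the
conjectured optimality fails on every nonamenable group. In the continuum
we obtain the sharp form of the Poisson bound of \cite{GY}
(Theorem~\ref{thm:Poisson}), which applies even to some projection kernels
(Example~\ref{ex:Bergman}). The FKG half of the criterion answers the
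question on the contact process, with no bound on the degrees
(Theorem~\ref{thm:contact}). It also has consequences for the Ising model
and percolation (Corollary~\ref{cor:trans}).

Section~\ref{sec:prelim} introduces the measures under consideration.
Section~\ref{sec:results} contains the statements and
Section~\ref{sec:proofs} the proofs. An estimate for determinants of
compressed operators is deferred to the Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Rayleigh and downward FKG measures}

Let $S$ be a countable set and $\mu$ the law of a random subset $X$ of
$S$. Write $X_x=1_{\{x\in X\}}$. For finite $F\subset S$, the
\emph{inclusion} and \emph{void probabilities} are
\[
\rho(F)=\mu(F\subset X),\qquad v(F)=\mu(X\cap F=\emptyset).
\]
For a function $p$ on $S$ put $p^F=\prod_{x\in F}p_x$. If
$p\in[0,1]^S$, then $\pi^p$ is the product measure with inclusion
probabilities $p^F$. Numbers are identified with constant functions.

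We write $\mu\preceq\nu$ if $\mu(f)\le\nu(f)$ for all bounded increasing
measurable $f$. By Strassen's theorem \cite{St}, this is equivalent to the
existence of a coupling in which the first set is contained in the second.
By compactness, it suffices to check $\mu\preceq\nu$ for the marginals on
finite sets. A measure is \emph{associated} if any two bounded increasing
functions have nonnegative covariance.

\begin{define}
Let $S$ be finite.

(a) For $w\in\,]0,\infty[^S$ let $\mu^w$ be the probability measure with
$\mu^w(\{A\})\propto w^A\mu(\{A\})$, called a \emph{tilt} of $\mu$. The
measure $\mu$ is \emph{Rayleigh} if $\Cov_{\mu^w}(X_x,X_y)\le0$ for all
$w$ and all $x\ne y$.

(b) $\mu$ is \emph{downward FKG} if $\mu(\,\cdot\,|X\cap F=\emptyset)$ is
associated whenever $v(F)>0$. It is \emph{upward FKG} if
$\mu(\,\cdot\,|F\subset X)$ is associated whenever $\rho(F)>0$.

For infinite $S$, these properties are required of all finite marginals.
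\end{define}

All three classes are closed under marginals and weak limits.
Complementation $X\mapsto S\sm X$ preserves the first class and
interchanges the other two. The strongly Rayleigh measures of \cite{BBL}
are Rayleigh, and the FKG lattice condition implies both properties in (b).

For finite $S$, the role of the Papangelou intensity is played by the
\emph{conditional intensity}
\[
c(x,\xi)=\mu(x\in X\,|\,X\sm\{x\}=\xi),
\]
which is defined when the conditioning event has positive probability.

\subsection{Determinantal processes}

An operator $0\le Q\le I$ on $\ell^2(S)$ defines a unique measure $\mu^Q$
with $\rho(F)=\det Q_F$, where $Q_F=(Q(x,y))_{x,y\in F}$; see \cite{L03}.
The complement of $X$ has law $\mu^{I-Q}$, so $v(F)=\det(I-Q_F)$.

Every $\mu^Q$ is Rayleigh \cite{BBL}. Indeed, let $S$ be finite and
$\|Q\|<1$. Then $\mu^Q(\{A\})\propto\det L_A$ with $L=Q(I-Q)^{-1}$. Tilting
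replaces $L$ by $w^{1/2}Lw^{1/2}$, so it yields a measure $\mu^{Q'}$, whose
covariances are $-|Q'(x,y)|^2$. The general case follows by taking limits.

In the continuous setting, $E$ is a locally compact separable metric space
with a diffuse Radon measure $\lambda$, and $\mathcal B_0$ is the family of
relatively compact Borel sets. Let $P_\La$ be multiplication by $1_\La$.
Let $0\le K\le I$ be an operator on $L^2(E,\lambda)$ such that
$K_\La=P_\La KP_\La$ is of trace class for all $\La\in\mathcal B_0$. The
determinantal point process $\mu^K$ is characterized by
\begin{equation}\label{eq:Laplace}
\int e^{-\sum_{x\in\xi}f(x)}\,\mu^K(d\xi)=\det\big(I-(1-e^{-f})K_\La\big)
\end{equation}
for bounded measurable $f\ge0$ vanishing outside $\La\in\mathcal B_0$
\cite{ST}. The probability that $\La$ contains no point is
$\det(I-K_\La)$. We write $K^j(x,x)$ for the $\lambda$-density of the
measure $\La\mapsto\Tr(P_\La K^jP_\La)$, and $\Pi^z$ for the Poisson
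process with intensity measure $z\lambda$.

\section{Results}\label{sec:results}

All results below rest on the following criterion.

\begin{thm}\label{thm:main}
Let $S$ be countable, $\mu$ a probability measure on the subsets of $S$,
and $p\in[0,1]^S$.
\begin{enumerate}
\item[(a)] If $\mu$ is Rayleigh, then
\begin{align*}
\pi^p\preceq\mu&\iff \rho(F)\ge p^F\ \text{ for all finite }F,\\
\mu\preceq\pi^p&\iff v(F)\ge(1-p)^F\ \text{ for all finite }F.
\end{align*}
\item[(b)] If $\mu$ is downward FKG, then
\[
\pi^p\preceq\mu\iff v(F)\le(1-p)^F\ \text{ for all finite }F.
\]
\end{enumerate}
\end{thm}

For translation invariant determinantal measures on $\Z^d$ and constant
$p$, part (a) is implicit in \cite{LyS}. Part (b) removes the symmetry
assumptions from the two criteria of \cite{LiS}.

Next let $\G$ be a countable group with identity $e$. Let $0\le Q\le I$ be
an equivariant operator on $\ell^2(\G)$, so that $Q(x,y)=q(x^{-1}y)$. Its
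Fuglede--Kadison determinant is
\[
\FK(Q)=\exp\int_{[0,1]}\log t\ m_Q(dt)\in[0,1],
\]
where $m_Q$ is the spectral measure of $Q$ at the unit vector $1_{\{e\}}$
and $\log0=-\infty$. Conjecture 5.7 of \cite{L14} states that
\begin{equation}\label{eq:Lyons}
\pi^{\FK(Q)}\preceq\mu^Q\preceq\pi^{1-\FK(I-Q)}
\end{equation}
and that these bounds are optimal.

Let $p_-(Q)$ be the largest number $p$ with $\pi^p\preceq\mu^Q$, and
$p_+(Q)$ the smallest number $p$ with $\mu^Q\preceq\pi^p$. Let $\G_Q$ be
the subgroup generated by $\{s:q(s)\ne0\}$, and set
\[
\iota(Q)=\inf_F\frac1{|F|}\sum_{x\in F,\,y\notin F}|Q(x,y)|^2 .
\]
Here and below, such infima extend over nonempty finite sets.

\begin{thm}\label{thm:group}
For every countable group $\G$ and every equivariant $0\le Q\le I$,
\begin{equation}\label{eq:thresholds}
\begin{split}
p_-(Q)&=\inf_F\,(\det Q_F)^{1/|F|}\ \ge\ e^{\iota(Q)/2}\FK(Q),\\
1-p_+(Q)&=\inf_F\,\det(I-Q_F)^{1/|F|}\ \ge\ e^{\iota(Q)/2}\FK(I-Q).
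\end{split}
\end{equation}
In particular, \eqref{eq:Lyons} holds. Moreover:
\begin{enumerate}
\item[(a)] If $\G_Q$ is amenable, both bounds in \eqref{eq:Lyons} are
optimal.
\item[(b)] If $\G_Q$ is nonamenable, then $\iota(Q)>0$. Hence a bound in
\eqref{eq:Lyons} is not optimal if the determinant occurring in it is
nonzero.
\item[(c)] The bounds \eqref{eq:Lyons} are optimal for all $Q$ if and only
if $\G$ is amenable.
\end{enumerate}
\end{thm}

The evaluation of the infima in case (a) also follows from the Szeg\H o
theorem of \cite{LT}. We give a direct argument, which serves in the
continuum as well.

\begin{thm}\label{thm:Poisson}
Let $K$ be as in \eqref{eq:Laplace} and let $z\ge0$ be locally integrable.
Then $\mu^K\preceq\Pi^z$ if and only if
\begin{equation}\label{eq:void}
-\log\det(I-K_\La)\le\int_\La z\,d\lambda
\quad\text{for all }\La\in\mathcal B_0.
\end{equation}
This has the following consequences.
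\begin{enumerate}
\item[(a)] If $z_K(x)=\sum_{j\ge1}j^{-1}K^j(x,x)$ is locally integrable,
then $\mu^K\preceq\Pi^{z_K}$.
\item[(b)] Let $E=\R^d$ with Lebesgue measure, and let $K$ be convolution
with a function $k$ whose Fourier transform $\hat k$ is integrable and
satisfies $0\le\hat k\le1$. For constant $z$, one has
$\mu^K\preceq\Pi^z$ if and only if
\[
z\ge-(2\pi)^{-d}\int\log\big(1-\hat k(t)\big)\,dt.
\]
\end{enumerate}
\end{thm}

For comparison, the dominating intensity in \cite{GY} is
$\sum_{j\ge1}K^j(x,x)$, and $\|K\|<1$ is assumed there. Condition
\eqref{eq:void} can hold even if $z_K\equiv\infty$.

\begin{ex}\label{ex:Bergman}
Consider the zeros in the unit disk of $\sum_{n\ge0}a_nx^n$, where the
$a_n$ are independent standard complex Gaussians. By a theorem of Peres and
Vir\'ag \cite{PV}, they form the determinantal process of the Bergman
projection, with kernel $K(x,y)=\pi^{-1}(1-x\bar y)^{-2}$ relative to
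Lebesgue measure. We will show that this process is dominated by the
Poisson process of intensity $aK(x,x)$ if and only if $a\ge\pi^2/6$.
\end{ex}

We turn to positively dependent fields. In the \emph{contact process} on a
graph $G$, each infected vertex recovers at rate $1$ and infects each
neighbor at rate $\beta$. We use the graphical construction by Poisson
recovery marks and infection arrows \cite{Li99}, and write $\eta_t^A$ for
the infected set at time $t$ when the initial set is $A$. The \emph{upper
invariant measure} $\bar\nu_{G,\beta}$ is the limit law of the process
started with all vertices infected.

\begin{thm}\label{thm:contact}
For every $p\in[0,1[$ there is $\beta_0<\infty$ such that
$\pi^p\preceq\bar\nu_{G,\beta}$ for all $\beta\ge\beta_0$ and all infinite
connected locally finite graphs $G$.
\end{thm}

Liggett and Steif \cite{LiS} proved this for graphs whose vertex set can be
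partitioned into rays. They also showed that it fails for a certain
one-directional contact process on a tree of unbounded degree. So the
symmetry of the infection matters.

Finally we record two consequences for transitive graphs. An Ising
configuration is identified with its set of plus spins.

\begin{cor}\label{cor:trans}
Let $G$ be an infinite connected locally finite transitive graph.
\begin{enumerate}
\item[(a)] $G$ is amenable if and only if, for every coupling $J>0$, the
plus and minus states of the zero-field Ising model dominate the same
product measures of constant density.
\item[(b)] If $G$ is nonamenable, then for bond percolation with any
parameter above $p_c$, the set of vertices in infinite clusters dominates
$\pi^p$ for some $p>0$.
\end{enumerate}
\end{cor}

The characterization in (a) was asked for in \cite{LiS}, where $\Z^d$ is
treated. Its nonamenable half follows from \cite{RS}. Part (b) is proved in
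\cite{RS} for parameters close to $1$, even with an invariant coupling. We
make no claim of invariance for the couplings in this paper.

\section{Proofs}\label{sec:proofs}

We prepare the proof of Theorem~\ref{thm:main} with two lemmas, in which
$S$ is finite and $\rho(S)>0$. For $A\subset F\subset S$ with
$\mu(X\cap F=A)>0$, let $\mu_{A,F}$ be the conditional law of $X\sm F$
given $X\cap F=A$. The first lemma collects standard monotonicity
properties.

\begin{lem}\label{lem:cond}
\begin{enumerate}
\item[(a)] If $\mu$ is Rayleigh, then so is $\mu_{A,F}$, and
\begin{equation}\label{eq:cond}
\mu_{A,F}(B\subset X)\ge\rho(F\cup B)/\rho(F)
\quad\text{for all }B\subset S\sm F.
\end{equation}
\item[(b)] If $\mu$ is upward FKG, then so is $\mu_{F,F}$, and
$\mu_{A,F}\preceq\mu_{F,F}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $w$ equal $s$ on $A$, $1/s$ on $F\sm A$, and $1$ elsewhere. As
$s\to\infty$, the Rayleigh measures $\mu^w$ converge to
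$\mu(\,\cdot\,|X\cap F=A)$. Hence $\mu_{A,F}$ is Rayleigh.

Let $x\notin F$ and $y\in F$. For any tilt, the derivative of
$\mu^w(x\in X)$ with respect to $\log w_y$ is
$\Cov_{\mu^w}(X_x,X_y)\le0$. So raising the weights on $F\sm A$ from $1/s$
to $s>1$ does not increase $\mu^w(x\in X)$. Letting $s\to\infty$ gives
\eqref{eq:cond} for $B=\{x\}$. For general $B$, add its points one at a
time to both $A$ and $F$ and multiply the resulting inequalities. Each
inequality ensures that the next conditioning event has positive
probability.

(b) The first assertion is immediate from the definition. For the second,
note that $\mu(\,\cdot\,|A\subset X)$ is associated. Conditioning it on the
decreasing event $X\cap(F\sm A)=\emptyset$ makes it stochastically smaller.
Conditioning it on the increasing event $F\sm A\subset X$ makes it
stochastically larger.
\end{proof}

Fix $x\in S$, and let
\[
h=c(x,S\sm\{x\})=\rho(S)/\rho(S\sm\{x\})
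\]
be the conditional intensity at the full configuration. For $t\in[0,1]$
define $X'$ as follows. Sample $X$ from $\mu$ and, independently with
probability $t$, replace $X_x$ by an independent Bernoulli variable of mean
$h$. Let $\mu_t$ be the law of $X'$ and $\rho_t$ its inclusion
probabilities.

\begin{lem}\label{lem:resample}
Each $\rho_t(F)$ is affine in $t$, and $\rho_t(S)=\rho(S)$. Moreover:
\begin{enumerate}
\item[(a)] If $\mu$ is Rayleigh, then so is $\mu_t$, and
$\mu_t\preceq\mu$.
\item[(b)] If $\mu$ is upward FKG, then so is $\mu_t$, and
$\mu\preceq\mu_t$.
\end{enumerate}
\end{lem}

\begin{proof}
If $x\notin F$ then $\rho_t(F)=\rho(F)$. If $x\in F$ then
\[
\rho_t(F)=(1-t)\rho(F)+th\,\rho(F\sm\{x\}).
\]
This gives the first assertion. Next, for any function $f$,
\[
\mu_t(f)-\mu(f)=t\sum_{\xi}\mu(X\sm\{x\}=\xi)\,\big(h-c(x,\xi)\big)
\big(f(\xi\cup\{x\})-f(\xi)\big).
\]
Lemma~\ref{lem:cond} with $F=S\sm\{x\}$ shows that $c(x,\xi)\ge h$ in case
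(a) and $c(x,\xi)\le h$ in case (b). The stochastic inequalities follow.

It remains to show that the two classes are preserved. Given $X$, the
variable $X'_x$ is Bernoulli with mean $a_{X_x}$, where
$a_0=th\le a_1=1-t+th$.

(a) Tilt the joint law of $(X,X')$ by $w^{X'}$. Then $X'$ has law
$\mu_t^w$. The law of $X$ is $\mu^{u}$, where $u_y=w_y$ for $y\ne x$ and
\[
u_x=\frac{w_xa_1+1-a_1}{w_xa_0+1-a_0}.
\]
The conditional mean of $X'_x$ given $X$ is now $r_{X_x}$, where
$r_i=w_xa_i/(w_xa_i+1-a_i)$ and thus $r_0\le r_1$. For $y\ne x$ we get
\[
\Cov(X'_x,X'_y)=(r_1-r_0)\Cov_{\mu^u}(X_x,X_y)\le0 .
\]
Covariances not involving $x$ are those of $\mu^u$, so they are
nonpositive too.

(b) Suppose first that $x\notin F$. Given $F\subset X'$, the set $X$ has
the associated law $\mu(\,\cdot\,|F\subset X)$. We can write
$X'_x=1_{\{U>1-a_{X_x}\}}$ with an independent uniform variable $U$. Then
$X'$ is an increasing function of the associated family $(X,U)$, and is
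therefore associated.

Now let $x\in F$. Given $F\subset X'$, we have $X'=X\cup\{x\}$, and the law
of $X$ is proportional to
\[
\big(a_0+(a_1-a_0)X_x\big)\,\mu(\,\cdot\,|F\sm\{x\}\subset X).
\]
This is a mixture $(1-s)\nu_0+s\nu_1$ of
$\nu_0=\mu(\,\cdot\,|F\sm\{x\}\subset X)$ and
$\nu_1=\mu(\,\cdot\,|F\subset X)$. Both are associated, and
$\nu_0\preceq\nu_1$. As in \cite[Proposition II.2.22]{Li85}, the mixture is
associated: the covariance of increasing functions $f,g$ equals
\[
(1-s)\Cov_{\nu_0}(f,g)+s\Cov_{\nu_1}(f,g)
+s(1-s)\big(\nu_1(f)-\nu_0(f)\big)\big(\nu_1(g)-\nu_0(g)\big),
\]
and each term is nonnegative.
\end{proof}

Independent thinning was used to prove domination in \cite{LSS,RS}, and the
preservation of conditional association by spin flips is studied in
\cite{Li06}. What matters here is the particular choice of $h$, which
conserves $\rho(S)$. The splitting along a tight set in the next proof is a
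familiar device from the theory of submodular functions \cite{Ed}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is clear in all cases. For sufficiency we may assume that $S$ is
finite. By complementation it is enough to prove two statements:
\begin{enumerate}
\item[(R)] If $\mu$ is Rayleigh and $\rho(F)\ge p^F$ for all $F$, then
$\pi^p\preceq\mu$.
\item[(U)] If $\mu$ is upward FKG and $\rho(F)\le p^F$ for all $F$, then
$\mu\preceq\pi^p$.
\end{enumerate}
We use induction on $|S|$. The case $|S|\le1$ is trivial.

\emph{Step 1: Reduction to $\rho(S)>0$.} In (R), a site with $p_x=0$ can be
discarded, and the induction hypothesis then applies. If there is no such
site, $\rho(S)\ge p^S>0$. In (U), a site with $\rho(\{x\})=0$ can be
discarded. If there is no such site, association gives
$\rho(S)\ge\prod_x\rho(\{x\})>0$.

\emph{Step 2: Resampling.} Fix $x\in S$. Let $t$ be the largest number in
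$[0,1]$ for which $\rho_t$ satisfies all the inequalities assumed of
$\rho$, and put $\nu=\mu_t$. By Lemma~\ref{lem:resample}, $\nu$ belongs to
the same class as $\mu$, and it suffices to prove the conclusion for $\nu$.

If $t=1$, then $\nu$ is the product of its marginals on $\{x\}$ and on
$S\sm\{x\}$. The induction hypothesis applies to both, and we are done.

Suppose $t<1$. There are finitely many constraints, and they are affine in
the parameter. So some constraint that is not constant in the parameter
holds with equality at $t$. The constraints for $\emptyset$ and for $S$ are
constant. Hence there is a set $F$ with
\begin{equation}\label{eq:tight}
\emptyset\ne F\ne S,\qquad\rho_t(F)=p^F .
\end{equation}
Note that $\rho_t(F)\ge\rho_t(S)>0$.

\emph{Step 3: Splitting.} Write $\pi'$ and $\pi''$ for the marginals of
$\pi^p$ on $F$ and on $S\sm F$.

Consider (R). By induction, the marginal of $\nu$ on $F$ dominates $\pi'$.
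By Lemma~\ref{lem:cond}(a) and \eqref{eq:tight}, each $\nu_{A,F}$ is
Rayleigh and satisfies
\[
\nu_{A,F}(B\subset X)\ge\rho_t(F\cup B)/p^F\ge p^B
\quad\text{for }B\subset S\sm F.
\]
So $\pi''\preceq\nu_{A,F}$, again by induction. Let $f$ be increasing. Then
$\bar f(A)=\int f(A\cup B)\,\pi''(dB)$ is increasing in $A\subset F$, and
\[
\nu(f)\ge\sum_{A\subset F}\nu(X\cap F=A)\,\bar f(A)\ge\pi'(\bar f)=\pi^p(f).
\]

In (U), the marginal of $\nu$ on $F$ is dominated by $\pi'$. The measure
$\nu_{F,F}$ is upward FKG and has inclusion probabilities
$\rho_t(F\cup B)/p^F\le p^B$. Lemma~\ref{lem:cond}(b) and induction give
$\nu_{A,F}\preceq\nu_{F,F}\preceq\pi''$. The last display therefore holds
with both inequalities reversed.
\end{proof}

The applications to determinantal processes now reduce to estimates of
determinants, which are supplied by Lemma~\ref{lem:det} in the Appendix.

\begin{proof}[Proof of Theorem~\ref{thm:group}]
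The equalities in \eqref{eq:thresholds} are Theorem~\ref{thm:main}(a).
Replacing $Q$ by $I-Q$ interchanges the two lines and changes neither
$\iota(Q)$ nor $\G_Q$. So we consider only the second line.

Put $\tau_j=Q^j(e,e)$. By monotone convergence,
$\sum_{j\ge1}\tau_j/j=-\log\FK(I-Q)$. Let $P$ be the projection onto
$\ell^2(F)$. Then $\Tr(PQ^jP)=|F|\tau_j$, and the quantity $b$ of
Lemma~\ref{lem:det} equals
\[
b(F)=\sum_{x\in F,\,y\notin F}|Q(x,y)|^2=\sum_{s\in\G}|q(s)|^2\,|Fs\sm F|.
\]
Inequality \eqref{eq:upper} yields
$\det(I-Q_F)\ge e^{b(F)/2}\FK(I-Q)^{|F|}$. This proves
\eqref{eq:thresholds}.

(a) Let $(F_n)$ be a right F\o lner sequence in $\G_Q$. Since
$q\in\ell^2(\G)$, dominated convergence gives $b(F_n)/|F_n|\to0$. By
\eqref{eq:lower},
\[
\liminf_{n\to\infty}\,-|F_n|^{-1}\log\det(I-Q_{F_n})\ge\sum_{j\le N}\tau_j/j
\]
for every $N$. Hence $1-p_+(Q)\le\FK(I-Q)$.

(b) Suppose $\iota(Q)=0$, and choose $F_n$ with $b(F_n)/|F_n|\to0$. Then
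$|F_ns\,\triangle\,F_n|/|F_n|\to0$ whenever $q(s)\neq0$, and hence for all
$s\in\G_Q$. Let $R$ be a set of representatives of the left cosets of
$\G_Q$, and define probability vectors on $\G_Q$ by
\[
\varphi_n(g)=|\{r\in R:rg\in F_n\}|\big/|F_n| .
\]
They satisfy $\|\varphi_n(\,\cdot\,s)-\varphi_n\|_1\to0$ for all
$s\in\G_Q$. By Reiter's criterion, $\G_Q$ is amenable.

(c) If $\G$ is amenable then so is $\G_Q$, and (a) applies. Otherwise some
finite symmetric set $W\subset\G$ generates a nonamenable subgroup. Take
$q=\frac12\,1_{\{e\}}+\frac1{4|W|}1_W$. The spectrum of $Q$ lies in
$[\frac14,\frac34]$, so both determinants are positive. By (b), neither
bound is optimal.
\end{proof}

For the continuum we discretize. Transferring stochastic inequalities from
discrete to continuous determinantal processes is an idea of Goldman
\cite{Go}; see also \cite{L14}.

\begin{proof}[Proof of Theorem~\ref{thm:Poisson}]
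Necessity of \eqref{eq:void} follows by comparing void probabilities.
Assume \eqref{eq:void} and fix a compact set $\La$. Partition $\La$ into
finitely many Borel cells of diameter at most $1/n$, and let $S_n$ be the
set of cells of positive measure. For $C\in S_n$ choose a point $x_C\in C$
and put $e_C=\lambda(C)^{-1/2}1_C$. Let $P_n$ be the projection onto the
span of the $e_C$, and $Q_n$ the matrix of $P_nKP_n$ in this basis.

For $F\subset S_n$ with union $\Delta$, the matrix $(Q_n)_F$ is a
compression of $K_\Delta$. By the min-max principle, its ordered
eigenvalues are at most those of $K_\Delta$. Therefore
\[
\det(I-(Q_n)_F)\ge\det(I-K_\Delta)\ge\prod_{C\in F}e^{-\int_Cz\,d\lambda}.
\]
By Theorem~\ref{thm:main}(a), there is a coupling $X_n\subset Y_n$ in which
$X_n$ has law $\mu^{Q_n}$ and $Y_n$ is distributed as the set of cells hit
by $\Pi^z$. Put $\xi_n=\sum_{C\in X_n}\delta_{x_C}$ and
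$\zeta_n=\sum_{C\in Y_n}\delta_{x_C}$, so that $\xi_n\le\zeta_n$.

Since $\Pi^z$ has no multiple points, $\zeta_n$ converges in law to the
restriction of $\Pi^z$ to $\La$. For continuous $f\ge0$ on $\La$, the
Laplace functional of $\xi_n$ is
\[
\det(I-g_nP_nK_\La P_n),\qquad g_n=\sum_{C\in S_n}(1-e^{-f(x_C)})1_C .
\]
Here $g_n\to1-e^{-f}$ in $L^\infty(\La)$. Also $P_n\to I$ strongly on
$L^2(\La)$, so $P_nK_\La P_n\to K_\La$ in trace norm. Fredholm determinants
are continuous in this norm. By \eqref{eq:Laplace}, $\xi_n$ converges in
law to the restriction of $\mu^K$ to $\La$.

The order on point measures is closed. A subsequential limit of the laws of
$(\xi_n,\zeta_n)$ is thus a monotone coupling of the two restrictions. As
in \cite{GY}, a further weak limit along compact sets whose interiors
exhaust $E$ gives $\mu^K\preceq\Pi^z$.

Assertion (a) follows from \eqref{eq:upper} with $P=P_\La$. In (b) we have
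$K^j(x,x)=(2\pi)^{-d}\int\hat k^j$, so sufficiency follows from (a). For
necessity, let $\La$ run through growing cubes. Since $k\in L^2$,
\[
b=\int|k(u)|^2\,\lambda\big(\La\sm(\La+u)\big)\,du=o(\lambda(\La)).
\]
Now \eqref{eq:void} and \eqref{eq:lower} give
$z\ge(2\pi)^{-d}\sum_{j\le N}j^{-1}\int\hat k^j$ for all $N$.
\end{proof}

\begin{proof}[Proof for Example~\ref{ex:Bergman}]
The functions $e_j(x)=\sqrt{j/\pi}\,x^{j-1}$, $j\ge1$, form an orthonormal
basis of the range of $K$. On this space let $T_\La=KP_\La K$, so that
$\det(I-K_\La)=\det(I-T_\La)$. For the centered disk $D_r$ of radius $r$ we
have $T_{D_r}e_j=r^{2j}e_j$. With $t=r^2$ this gives
\[
-\log\det(I-K_{D_r})=\sum_{m\ge1}\frac{t^m}{m(1-t^m)},\qquad
\int_{D_r}K(x,x)\,\lambda(dx)=\frac t{1-t}.
\]
By Fatou's lemma, the lower limit of the ratio as $t\uparrow1$ is at least
$\sum_m m^{-2}=\pi^2/6$. So $a\ge\pi^2/6$ is necessary.

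Conversely, let $\La\subset D_r$ with $r<1$. Put $r_i=ir/n$ and
$\La_i=\La\cap D_{r_i}$. For $A=T_{\La_{i-1}}$ and $B=T_{\La_i}$ we have
$A\le B\le T_{D_{r_i}}$. Since $\log\det(I+M)\le\Tr M$ for $M\ge0$,
\[
\log\frac{\det(I-A)}{\det(I-B)}\le\Tr\big((I-B)^{-1}(B-A)\big)
\le\int_{\La_i\sm\La_{i-1}}\sum_{j\ge1}\frac{|e_j|^2}{1-r_i^{2j}}\,d\lambda .
\]
Sum over $i=1,\dots,n$ and let $n\to\infty$. This proves \eqref{eq:void}
for the function given, with $t=|x|^2$, by
\[
z(x)=\frac1\pi\sum_{j\ge1}\frac{jt^{j-1}}{1-t^j}
=\frac1\pi\sum_{m\ge1}\frac{t^{m-1}}{(1-t^m)^2}.
\]
By the arithmetic-geometric mean inequality,
$1-t^m\ge m\,t^{(m-1)/2}(1-t)$. Hence $z(x)\le(\pi^2/6)K(x,x)$.
\end{proof}

In the proof of Theorem~\ref{thm:contact} we apply the criterion twice,
first on stars and then on the whole graph. We need two known facts.
\begin{enumerate}
\item[(F1)] The contact process on a finite graph with a deterministic
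initial set has a downward FKG law at every fixed time
\cite[Section 3]{BHK}; see also \cite{Li06}. By taking weak limits,
$\bar\nu_{G,\beta}$ is downward FKG.
\item[(F2)] Declare the sites $(y,n)\in\Z^2$ closed independently with
probability $q$. \emph{Oriented site percolation} starts from a finite set
$B_0=F$, and $y\in B_{n+1}$ if and only if $(y,n+1)$ is open and $B_n$
meets $\{y-1,y\}$. Let $d_q(F)$ be its extinction probability. For some
$q_0\in\,]0,1[$ and $C,\gamma>0$, one has $d_{q_0}(\{0\})<1$ and
$d_{q_0}(F)\le Ce^{-\gamma|F|}$ for all $F$ \cite[Theorem B24]{Li99}.
\end{enumerate}
Since $d_{q_0}(F)\le d_{q_0}(\{0\})$ for $F\ne\emptyset$, (F2) provides
$\kappa<1$ with $d_{q_0}(F)\le\kappa^{|F|}$ for all $F$. A standard
argument amplifies this bound. For an integer $r\ge1$, the closed set for
$q_0^r$ is the intersection of $r$ independent closed sets for $q_0$, and
extinction for the intersection forces extinction for each of them. Thus
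\begin{equation}\label{eq:oriented}
d_q(F)\le\kappa^{r|F|}\quad\text{whenever }q\le q_0^r .
\end{equation}

For $\beta\ge2$ put
\[
\delta=\beta^{-1/2},\qquad\theta=3\delta^{1/4}+2e^{-\beta\delta/8},\qquad
\eps=\theta^{1/2}.
\]
Then $\eps\to0$ as $\beta\to\infty$, and we assume $\eps<1$. The next lemma
is uniform in the size of the star.

\begin{lem}\label{lem:star}
Consider the contact process on a finite star $W$. Let $\alpha$ be a
permutation of $W$ and $A\subset W$. Then $\eta^A_\delta$ dominates the set
obtained by retaining each point of $A\cup\alpha A$ independently with
probability $1-\eps$.
\end{lem}

\begin{proof}
We claim that for all $k\ge1$ and all $A_1,A_2\subset W$ of size $k$,
\begin{equation}\label{eq:star}
\PP(\eta_\delta^{A_1}\cap A_2=\emptyset)\le\theta^k .
\end{equation}
Let $o$ be the center. For $k=1$ write $A_i=\{x_i\}$. The vertex $x_2$ is
infected at time $\delta$ if three things happen: there is no recovery mark
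at $x_1,o,x_2$ in $[0,\delta]$; there is an arrow $x_1\to o$ in the first
half of this interval, unless $x_1=o$; and there is an arrow $o\to x_2$ in
the second half, unless $x_2=o$. The probability of failure is at most
$3\delta+2e^{-\beta\delta/2}\le\theta$.

For $k\ge2$, select $k-1$ leaves in each $A_i$. Consider the event that,
for $i=1$ or $i=2$, more than half of the selected leaves have a recovery
mark in $[0,\delta]$. Its probability is at most
$2^k\delta^{(k-1)/2}\le(2\delta^{1/4})^k$. Outside this event there are
sets $A_i'\subset A_i$ of $m=\lceil(k-1)/2\rceil\ge k/4$ leaves without
marks.

Condition on the marks at the leaves and put $a=\beta m\ge2$. Define a
Markov chain on $\{0,1,\dagger\}$, started at $0$, as follows. It jumps from
$0$ to $1$ at the arrows from $A_1'$ to $o$, from $1$ to $0$ at the marks
at $o$, and from $1$ to the absorbing state $\dagger$ at the arrows from
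$o$ to $A_2'$. The rates are $a$, $1$ and $a$. In state $1$ the center is
infected. So absorption by time $\delta$ implies that $\eta_\delta^{A_1}$
meets $A_2$. The function $g$ with values $2,1,0$ at $0,1,\dagger$
satisfies $\mathcal Lg\le-(a/2)g$, where $\mathcal L$ is the generator.
Hence the probability of no absorption by time $\delta$ is at most
$2e^{-a\delta/2}\le(2e^{-\beta\delta/8})^k$. Adding the two bounds proves
\eqref{eq:star}.

Now let $\emptyset\ne F\subset A\cup\alpha A$. Both $A$ and $F$ have at
least $\lceil|F|/2\rceil$ points, so \eqref{eq:star} gives
$\PP(\eta^A_\delta\cap F=\emptyset)\le\eps^{|F|}$. The lemma follows from
(F1) and Theorem~\ref{thm:main}(b), applied to the marginal on
$A\cup\alpha A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contact}]
\emph{Step 1: A partition into copies of $\Z$.} We use a version of the
classical walk around a plane tree. Choose a spanning tree $T$ of $G$. It
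contains a ray. For a vertex $x$, let $x^+$ be its neighbor in the
direction of the end of this ray. Then $x\mapsto\{x,x^+\}$ is a bijection
from the vertices to the edges of $T$. It maps the star
$W_o=\{o\}\cup\{x:x^+=o\}$ onto the set of edges at $o$.

Color $T$ properly with the colors $0$ and $1$. A vertex $x$ lies exactly
in the stars $W_x$ and $W_{x^+}$. So for each $i\in\{0,1\}$ the stars with
centers of color $i$ partition the vertex set. Let $\alpha_i$ be a
permutation that acts as a single cycle on each of these stars, and put
$\sigma=\alpha_1\alpha_0$.

We claim that all orbits of $\sigma$ are infinite. Under the bijection
above, the $\alpha_i$ define a cyclic order of the edges at every vertex.
Consider a walk on $T$ that always leaves a vertex by the edge following
the one by which it arrived. Two steps of this walk, starting with an
arrival at a vertex of color $0$, amount to applying $\sigma$. A finite
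orbit would thus give a periodic walk. A closed walk on a tree crosses each
of its edges in both directions. So if it uses an edge at $o$, it also uses
the next edge at $o$, and hence all edges at $o$. By connectedness it uses
all edges of the infinite tree $T$, which is impossible.

\emph{Step 2: Comparison with oriented percolation.} Let $O(y,n)$ be
independent events of probability $1-\eps$. For a finite set $F$ define
$A_0=F$ and
\[
A_{n+1}=\{y\in A_n\cup\alpha_iA_n:\ O(y,n+1)\text{ occurs}\},
\qquad i=n\bmod2 .
\]
During $[n\delta,(n+1)\delta]$, suppress all arrows except those along the
edges of the stars of color $i$. These stars then evolve independently. By
Lemma~\ref{lem:star}, monotonicity and the Markov property, there is a
coupling with $A_n\subset\eta^F_{n\delta}$ for all $n$.

We may write $O(y,2n+1)=O'(y,n)\cap O''(y,n)$ with independent events of
probability $(1-\eps)^{1/2}$. Call $(y,n+1)$ open if
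\[
O(y,2n+2)\cap O'(y,n)\cap O''(\alpha_1^{-1}y,n)
\]
occurs. Different sites are open independently, each with probability
$(1-\eps)^2\ge1-2\eps$. If $(y,n+1)$ is open and $A_{2n}$ contains $y$ or
$\sigma^{-1}y$, then $y\in A_{2n+2}$. Hence $(A_{2n})$ contains independent
oriented site percolations, one on each orbit of $\sigma$, started from the
part of $F$ in that orbit.

\emph{Step 3: Conclusion.} Choose $r$ with $\kappa^r\le1-p$. Then choose
$\beta_0$ such that $2\eps\le q_0^r$ for $\beta\ge\beta_0$. Neither choice
depends on $G$. By self-duality of the contact process and
\eqref{eq:oriented},
\[
\bar\nu_{G,\beta}(X\cap F=\emptyset)=\lim_{t\to\infty}\PP(\eta_t^F=\emptyset)
\le\kappa^{r|F|}\le(1-p)^{|F|}.
\]
Now apply (F1) and Theorem~\ref{thm:main}(b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trans}]
Write $\partial W$ for the edge boundary of $W$.

(a) If $G$ is nonamenable, the plus state dominates $\pi^{3/4}$ for large
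$J$ \cite[Theorem 1.2]{RS}. The minus state does not, since its density is
at most $1/2$.

Let $G$ be amenable, and choose finite sets $W_n$ with
$|\partial W_n|/|W_n|\to0$. Both states are automorphism invariant and
downward FKG. For either of them put $g(F)=-\log v(F)$. By
Theorem~\ref{thm:main}(b), the dominated densities are determined by
$\inf_Fg(F)/|F|$. We show by Shearer's covering argument that this infimum
equals $\lim_ng(W_n)/|W_n|$.

The increments $g(A\cup\{x\})-g(A)$ are nonnegative, and they decrease in
$A$ by the downward FKG property. Order a finite set $W$, and let $g_x$ be
the increment of $x\in W$ over its predecessors. Then
$g(W)=\sum_{x\in W}g_x$, and $g(F')\ge\sum_{x\in F'\cap W}g_x$ for every
finite $F'$.

Fix $F$, of diameter $r$. Each vertex lies in the same finite number $m$ of
images of $F$ under automorphisms. Suppose that $N$ of these images meet
$W$. Summing the last inequality over them gives $Ng(F)\ge mg(W)$. They all
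lie in the $r$-neighborhood $W^r$ of $W$, so $N|F|\le m|W^r|$. Thus
$g(W)/|W^r|\le g(F)/|F|$. Since $|W_n^r|/|W_n|\to1$, the claimed formula
follows.

By the Gibbs property, the values of $g(W_n)$ for the two states differ by
at most $4J|\partial W_n|$. So the two infima agree.

(b) In bond percolation, the cluster of a vertex $s$ is associated given
that it avoids a fixed set of vertices \cite[Theorem 1.3]{BHK}. Identify
the exterior of a large ball to a single vertex $s$ and let the radius grow.
This shows that the set of vertices in infinite clusters is downward FKG.

For a finite set $W$ let $\Phi(W)$ be the minimum of $|\partial W'|$ over
finite $W'\supset W$. Let $\mathcal C_F$ be the union of the clusters
meeting $F$. Theorem 2 of \cite{DERST}, which extends work of Hermon and
Hutchcroft \cite{HH}, provides for each supercritical parameter a constant
$\gamma>0$ such that
\[
\PP\big(|\mathcal C_F|<\infty,\ \Phi(\mathcal C_F)\ge n\big)\le e^{-\gamma n}
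\]
for all finite $F$ and all $n\ge1$. By nonamenability there is $\chi>0$
such that $\Phi(\mathcal C_F)\ge\chi|F|$ whenever $\mathcal C_F$ is finite.
Hence $v(F)\le e^{-\gamma\chi|F|}$, and Theorem~\ref{thm:main}(b) applies
with $p=1-e^{-\gamma\chi}$.
\end{proof}

\appendix
\section{Appendix}

The following estimate is of classical Szeg\H o type. We prove it in a form
that needs no invertibility. The Hilbert--Schmidt norm is denoted by
$\|\cdot\|_2$.

\begin{lem}\label{lem:det}
Let $0\le K\le I$ be an operator on a separable Hilbert space, and $P$ an
orthogonal projection such that $PKP$ is of trace class. Put $P^\perp=I-P$
and $b=\|PKP^\perp\|_2^2$. Then $b<\infty$, and for every $N\ge1$,
\begin{align}
-\log\det(I-PKP)&\le\sum_{j\ge1}\frac1j\Tr(PK^jP)-\frac b2,\label{eq:upper}\\
-\log\det(I-PKP)&\ge\sum_{j\le N}\frac1j\Tr(PK^jP)-2^Nb.\label{eq:lower}
\end{align}
The value $+\infty$ is allowed.
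\end{lem}

\begin{proof}
Since $0\le K^j\le K$, the numbers $D_j=\Tr(PK^jP)-\Tr\big((PKP)^j\big)$
are finite. Clearly $D_1=0$ and $D_2=b$. We have
\[
-\log\det(I-PKP)=\sum_{j\ge1}\frac1j\Tr\big((PKP)^j\big),
\]
and the terms are nonnegative. So it suffices to show that
$0\le D_j\le2^{j-1}b$.

Choose an orthonormal basis $(u_i)$ of the range of $P$ consisting of
eigenvectors of $PKP$. Jensen's inequality for the spectral measure of $K$
at $u_i$ gives $(u_i,Ku_i)^j\le(u_i,K^ju_i)$. Summing over $i$ yields
$D_j\ge0$.

For the upper bound, insert $I=P+P^\perp$ between consecutive factors $K$
in $PK^jP$. One of the resulting $2^{j-1}$ terms is $(PKP)^j$. Every other
term contains a factor $PKP^\perp$ and a later factor $P^\perp KP$, and its
remaining factors are contractions. Its trace is therefore at most $b$ in
absolute value.
\end{proof}

\end{document}
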